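\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\RP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\PM}{\mathcal P(M)}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bp}{\mathbf p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\mathrm{id}}

\title[A sharp condition for optimal maps on Wasserstein spaces]{A necessary and sufficient condition for optimal maps on Wasserstein spaces}
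\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study optimal transport between laws $\RP_1,\RP_2\in\cP(\PM)$ of random measures on a compact Riemannian manifold $M$, with cost $W_2^2$. We prove that an optimal plan induced by a map exists for every $\RP_2$ if and only if $\RP_1$ vanishes on a class of hypersurfaces of $\PM$ and $\RP_1$ almost every measure vanishes on the c--c hypersurfaces of $M$. The optimal plan is then unique. This strictly weakens the hypothesis of a theorem of Emami and Pass and supplies its converse. Over $\R^n$, we show that the sufficient condition of Pinzi and Savar\'e is also necessary. Finally, we construct fully supported sources with unique optimal maps over every $M$, and on all of its iterated Wasserstein spaces.
\end{abstract}

\maketitle

\section{Introduction}
This paper determines which laws of random measures on a compact manifold can be transported optimally by a map to every target, when the cost is the squared Wasserstein distance.

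Let $X$ and $Y$ be complete separable metric spaces, $\mu\in\cP(X)$, $\nu\in\cP(Y)$, and let $c$ be a cost function on $X\times Y$. The problems of Monge and Kantorovich are, respectively,
\begin{equation}\label{monge}
\inf_{T_\#\mu=\nu}\int_X c(x,T(x))\,d\mu
\end{equation}
and
\begin{equation}\label{kant}
\cT_c(\mu,\nu):=\inf_{\gamma\in\Pi(\mu,\nu)}\int_{X\times Y}c\,d\gamma,
\end{equation}
where $\Pi(\mu,\nu)$ consists of the \emph{plans} with marginals $\mu$ and $\nu$. For $c=d^p$, the value $\cT_c$ is the $p$th power of the Wasserstein distance $W_p$. A plan of the form $(\id,T)_\#\mu$ is \emph{induced by a map}. Following \cite{BPS}, we call $\mu$ \emph{transport regular} if every optimal plan with first marginal $\mu$ is induced by a map. Since averages of optimal plans are optimal, the solutions to \eqref{kant} and \eqref{monge} are then unique.

For $c=d^2$, absolutely continuous measures are transport regular on $\R^n$, by Brenier \cite{Brenier}, and on compact Riemannian manifolds, by McCann \cite{McCann}. Gigli \cite{Gigli} found the exact condition: $\mu$ must vanish on all c--c hypersurfaces, that is, on graphs of differences of convex functions. Such measures are called \emph{regular}.

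The case $X=Y=\PM$, $c=W_2^2$, with $M$ a compact manifold, was first treated by Emami and Pass \cite{EP}. They showed that $\RP_1\in\cP(\PM)$ is transport regular if it is concentrated on absolutely continuous (or just regular) measures and has a density with respect to a reference measure for which Dello Schiavo's Rademacher theorem \cite{DS} holds. As noted in \cite{BPS}, examples meeting these hypotheses were known only on the circle. Later progress on optimal maps has concerned linear base spaces. Over Hilbert spaces, Pinzi and Savar\'e \cite{PS} gave a sufficient condition, called super-regularity, and showed it to be nearly optimal. Independently, Beiglb\"ock, Pammer and Schrott \cite{BPS} constructed fully supported transport regular measures on all iterated Wasserstein spaces over a Hilbert space. Pinzi \cite{Pinzi} gave a sufficient condition for $W_p^p$ over strictly convex Banach spaces.

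Our aim is to replace sufficient conditions by an exact one. The main result, Theorem \ref{main}, says that $\RP_1\in\cP(\PM)$ is transport regular if and only if Gigli's condition holds at both levels: $\RP_1$ almost every measure is regular, and $\RP_1$ vanishes on the c--c hypersurfaces of $\PM$, which we define below. If either requirement fails, there is a target for which no optimal plan is induced by a map. The theorem contains the main result of \cite{EP}, and it applies to sources which are singular with respect to every measure having the Rademacher property. We prove two further results. Over $\R^n$, super-regularity is necessary as well as sufficient. And, for any continuous cost on compact metric spaces, a fully supported transport regular measure on $X$ gives rise to one on $\cP(X)$. This produces examples over every $M$ and on its iterated Wasserstein spaces, a case left open in \cite{BPS}.

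The main difficulty lies in proving that almost every $\mu$ must be regular. Gigli's theorem detects a non-regular $\mu$ with a target adapted to a hypersurface that $\mu$ charges. When $\mu$ is random, so is this hypersurface, whereas we need a single Kantorovich potential on $\PM$ which is singular on a set of positive measure. We show that in $\R^n$ \emph{one fixed target detects all non-regular measures}: the optimal plan to the uniform measure on a ball splits the mass lying on any c--c hypersurface. The remainder of the proof carries ideas of Zaj\'i\v cek \cite{Zajicek} and Gigli \cite{Gigli} over to $\PM$, using a Riemannian counterpart of the total convexity studied in \cite{CSS,PS,BPS}.

Section 2 collects background material and proves the statement about the fixed target. Section 3 introduces semiconcave functions and hypersurfaces in $\PM$, and Section 4 contains the main theorem. The Euclidean case is treated in Section 5. Section 6 is devoted to examples and to more general spaces and costs.

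\section{Preliminaries}
\subsection{Tools from optimal transport}
Bold letters denote random variables, and $\bx\sim\mu$ means that $\bx$ has law $\mu$. We use the gluing lemma freely, enlarging the probability space when needed. We write $\cP_2(X)$ for the probability measures with finite second moment.

For $X,Y$ compact, $c$ continuous and $\phi\in C(X)$, set
\[
\phi^c(y)=\min_{x}\,[c(x,y)-\phi(x)],\qquad
\partial^c\phi=\{(x,y):\phi(x)+\phi^c(y)=c(x,y)\}.
\]
The transform of a function on $Y$ is defined symmetrically, and transforms are called \emph{$c$-concave}. If $\phi$ is $c$-concave, then $\phi=(\phi^c)^c$ and each section $\partial^c\phi(x)$ is non-empty. We recall Kantorovich duality \cite[Theorem 5.10]{Villani}.

\begin{theorem}\label{duality}
Let $X,Y$ be compact and $c$ continuous. Then
\[
\cT_c(\mu,\nu)=\max_{\phi\in C(X)}\int\phi\,d\mu+\int\phi^c\,d\nu,
\]
and some maximizer is $c$-concave. For $\gamma\in\Pi(\mu,\nu)$ and $\phi\in C(X)$, we have $\gamma(\partial^c\phi)=1$ if and only if $\gamma$ is optimal and $\phi$ is a maximizer.
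\end{theorem}

Maximizers are called \emph{Kantorovich potentials}. The next lemma is the starting point for both of our necessity results.

\begin{lemma}\label{split}
Let $(X,d)$ be complete and separable, $c=d^2$ and $\mu\in\cP_2(X)$. Assume that, for each $\nu\in\cP_2(X)$, some optimal plan from $\mu$ to $\nu$ is induced by a map. Let $U:X\to\R$ be Lipschitz, let $\kappa>0$, and let $\Gamma$ be the set of pairs $(x,y)$ such that
\begin{equation}\label{strong}
d^2(x',y)-U(x')\ge d^2(x,y)-U(x)+\kappa\,d^2(x,x')\quad\text{for all }x'\in X.
\end{equation}
If every section $\Gamma(x)$ is non-empty, then $\Gamma(x)$ is a singleton for $\mu$ almost every $x$.
\end{lemma}

\begin{proof}
The set $\Gamma$ is closed. Apply the Jankov--von Neumann selection theorem \cite[Theorem 18.1]{Kechris} to $\Gamma$ and to $\{(x,y,y'):y,y'\in\Gamma(x),\ y\ne y'\}$. It gives $\mu$-measurable selections $T_1,T_2$ of $\Gamma$ which differ wherever $\Gamma(x)$ is not a singleton. Put $\gamma=\frac12\sum_i(\id,T_i)_\#\mu$. Taking $x'=y$ in \eqref{strong} shows that $d(x,y)\le\operatorname{Lip}U$ on $\Gamma$, so the second marginal $\nu$ of $\gamma$ lies in $\cP_2(X)$.

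Given $\gamma'\in\Pi(\mu,\nu)$, choose $(\bx,\by)\sim\gamma$ and $(\bx',\by)\sim\gamma'$. Since $\E U(\bx)=\E U(\bx')$, inequality \eqref{strong} yields
\[
\int d^2\,d\gamma'\ge\int d^2\,d\gamma+\kappa\,\E d^2(\bx,\bx').
\]
Thus $\gamma$ is the only optimal plan from $\mu$ to $\nu$. It must be induced by a map, so $T_1=T_2$ almost everywhere.
\end{proof}

\subsection{Riemannian manifolds}
Throughout, $M$ is a smooth, compact, connected Riemannian manifold without boundary, of dimension $n\ge1$. A vector $v\in T_xM$ is \emph{minimal} if $|v|=d(x,\exp_xv)$. We fix a Borel choice $\log_xy$ of a minimal vector from $x$ to $y$. The flow of a smooth vector field $w$ is denoted by $\psi^{w,t}$, and $\Psi^{w,t}\mu:=\psi^{w,t}_\#\mu$. We need two standard estimates.

\begin{lemma}
There are $C_0>0$ and $r>0$, with $r$ smaller than the injectivity radius, such that for $u,v\in T_xM$,
\begin{align}
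d^2(\exp_xv,\exp_xu)&\le|u|^2-2\ip uv+C_0|v|^2&&\text{if }|u|\le\diam M,\label{upper}\\
d^2(\exp_xv,\exp_xu)&\ge|u|^2-2\ip uv+\tfrac12|v|^2&&\text{if $|u|\le r$ and $v$ is minimal}.\label{lower}
\end{align}
\end{lemma}

\begin{proof}
Let $v_s$ be the parallel transport of $v$ along $x_s=\exp_x(su)$. The curve $s\mapsto\exp_{x_s}((1-s)v_s)$, $s\in[0,1]$, joins $\exp_xv$ to $\exp_xu$. The integral of its squared speed is smooth in $(x,u,v)$, with value $|u|^2$ and $v$-gradient $-2u$ at $v=0$. This gives \eqref{upper} for $|v|\le1$. For $|v|\ge1$ it follows from the boundedness of $d$.

For a small $r_0$, the left side of \eqref{lower} is smooth on $\{|u|,|v|\le r_0\}$ and its Hessian in $v$ is at least $I$, because that Hessian equals $2I$ when $u=0$. Taylor's formula gives \eqref{lower} in this region. Set $r=r_0/8$. If $v$ is minimal and $|v|>r_0$, the left side is at least $(|v|-|u|)^2\ge|u|^2-2\ip uv+|v|^2-4|u||v|$, and $4|u||v|\le\frac12|v|^2$.
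\end{proof}

\subsection{Regular measures}
A \emph{c--c hypersurface} of $\R^n$ is a set which, in some orthonormal coordinates, is the graph of $g_1-g_2$ for convex $g_1,g_2:\R^{n-1}\to\R$. For $n=1$ it is a point.

\begin{definition}
A measure on $\R^n$ is \emph{regular} if it vanishes on all c--c hypersurfaces. A measure on $M$ is regular if it does so in every smooth chart.
\end{definition}

By Zaj\'i\v cek's theorem \cite{Zajicek}, the non-differentiability set of a convex function, and hence of a locally semiconvex or semiconcave one, is covered by countably many c--c hypersurfaces. Conversely, the graph of $g_1-g_2$ lies in the non-differentiability set of $\max(x_n+g_2,g_1)$, a function which is locally semiconvex in every other chart. Regularity can therefore be checked in a single atlas. Moreover, $d^2$-concave functions on $M$ are semiconcave, so they are differentiable almost everywhere for any regular measure.

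It is known that mass on a c--c hypersurface is split by \emph{some} optimal plan \cite{Gigli}; see \cite{Aussedat} for a description of the possible directions. We now show that the target can be chosen once and for all. Let $\lambda$ be the uniform probability measure on the closed unit ball of $\R^n$.

\begin{proposition}\label{universal}
Let $\mu\in\cP_2(\R^n)$, let $\gamma\in\Pi(\mu,\lambda)$ be optimal for the quadratic cost, and let $(\gamma_x)$ be its disintegration with respect to $\mu$. For every c--c hypersurface $S$,
\[
\mu(\{x\in S:\gamma_x\text{ is a Dirac mass}\})=0.
\]
In particular, if $\gamma$ is induced by a map, then $\mu$ is regular.
\end{proposition}

The proof uses the Monge--Amp\`ere measure $\MA_u(E)=|\partial u(E)|$ of a finite convex function $u$, where $|\cdot|$ is Lebesgue measure. It is a locally finite Borel measure, and $\MA_{u+v}\ge\MA_u+\MA_v$ for convex $u,v$ \cite[Chapter 2]{Figalli}.

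\begin{proof}
The plan $\gamma$ is concentrated on the subdifferential of a convex function $\varphi$. If the conclusion fails, Lusin's theorem gives a compact $A\subset S$ with $\mu(A)>0$ and a continuous $T:A\to\R^n$ such that $\gamma_x=\delta_{T(x)}$, $T(x)\in\partial\varphi(x)$ and $|T(x)|\le1$ on $A$. Then $\lambda(T(A))\ge\mu(A)>0$. We will show that the compact set $T(A)$ is Lebesgue null. This is clear if $n=1$, so let $n\ge2$.

Write $A=\{(t,g(t)):t\in E\}$, with $g=g_1-g_2$ and $E\subset\R^{n-1}$ compact. For $t\in E$, put
\[
T(t,g(t))=(a(t),s(t))\in\R^{n-1}\times[-1,1],\qquad k(t)=\varphi(t,g(t)).
\]
For $t\in E$ and $\sigma\in[-1,1]$, define an affine function and a convex function on $\R^{n-1}$ by
\[
\ell_t(z)=k(t)-s(t)g(t)+\ip{a(t)}{z-t},\qquad h_\sigma=(1+\sigma)g_1+(1-\sigma)g_2.
\]
Since $h_\sigma=h_0+\sigma g$, the subgradient inequality for $\varphi$ reads
\begin{equation}\label{subgrad}
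\ell_t(t')+h_{s(t)}(t')\le k(t')+h_0(t')\qquad(t,t'\in E),
\end{equation}
with equality for $t'=t$. Let $E_\sigma=\{t\in E:s(t)=\sigma\}$ and, when this set is non-empty, let
\[
u_\sigma=\sup_{t\in E_\sigma}\ell_t,\qquad H=\sup_{t\in E}\,(\ell_t+h_{s(t)}).
\]
The functions $\ell_t$ are $1$-Lipschitz and, by \eqref{subgrad}, uniformly bounded above at any fixed $t'\in E$. Hence $u_\sigma$ and $H$ are finite convex functions.

We have $u_\sigma+h_\sigma\le H$ everywhere. At a point $t\in E_\sigma$, \eqref{subgrad} gives
\[
\ell_t(t)+h_\sigma(t)=u_\sigma(t)+h_\sigma(t)=H(t).
\]
Therefore $a(t)\in\partial u_\sigma(t)$ and $\partial(u_\sigma+h_\sigma)(t)\subset\partial H(t)$, and so
\[
|a(E_\sigma)|\le\MA_{u_\sigma}(E_\sigma)\le\MA_{u_\sigma+h_\sigma}(E_\sigma)\le\MA_H(E_\sigma).
\]
The function $H$ does not depend on $\sigma$, the compact sets $E_\sigma$ are disjoint, and $\MA_H(E)<\infty$. Thus the right side vanishes for all but countably many $\sigma$. As $a(E_\sigma)$ is the slice of $T(A)$ at height $\sigma$, Fubini's theorem gives $|T(A)|=0$.
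\end{proof}

\section{Semiconcave functions and hypersurfaces in \texorpdfstring{$\PM$}{P(M)}}
\subsection{Totally semiconcave functions}
We now work on the compact metric space $(\PM,W_2)$. Supergradients will be probability measures on $TM$, as in \cite[Chapter 10]{AGS} and \cite{Vauthier}. Euclidean relatives of the following notion appear in \cite{CCSW,CSS}.

\begin{definition}
Let $F:\PM\to\R$ and $C>0$. We denote by $\partial_CF(\mu)$ the set of probability measures $\xi$ on $\{(x,p)\in TM:|p|\le C\}$ which project onto $\mu$ and satisfy
\begin{equation}\label{super}
F(\Law(\exp_\bx\bv))\le F(\mu)+\E\big[\ip\bp\bv+C|\bv|^2\big]
\end{equation}
for every random triple $(\bx,\bp,\bv)$ with $(\bx,\bp)\sim\xi$ and $\bv\in T_\bx M$ bounded. We call $F$ \emph{totally semiconcave}, with constant $C$, if $\partial_CF(\mu)\neq\emptyset$ for every $\mu$.
\end{definition}

The constant may always be increased. We will also use the immediate fact that
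\begin{equation}\label{touch}
F\le F'\ \text{ and }\ F(\mu)=F'(\mu)\quad\Longrightarrow\quad\partial_CF'(\mu)\subset\partial_CF(\mu).
\end{equation}
For a smooth vector field $w$, write $\ip\xi w=\int\ip p{w(x)}\,d\xi(x,p)$.

\begin{lemma}\label{basic}
Let $F$ be totally semiconcave with constant $C$.
\begin{enumerate}
\item[(a)] $F$ is $W_2$-Lipschitz.
\item[(b)] If the law of $(\bx,\bp)$ belongs to $\partial_CF(\mu)$, so does the law of $(\bx,\E[\bp\,|\,\bx])$.
\item[(c)] The graph of $\partial_CF$ is compact.
\item[(d)] For smooth $w$, the function $t\mapsto F(\Psi^{w,t}\mu)$ is Lipschitz. If it is differentiable at $0$, its derivative there is $\ip\xi w$ for every $\xi\in\partial_CF(\mu)$. It is differentiable at $0$ whenever $\partial_CF(\mu)$ is a singleton.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\bv=\log_\bx\bx'$ in \eqref{super}, with $(\bx,\bx')$ an optimal coupling of $\mu$ and $\mu'$. This gives $F(\mu')-F(\mu)\le C(1+\diam M)W_2(\mu,\mu')$.

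(b) Given $(\bx,\bv)$, apply \eqref{super} with $\bp$ conditionally independent of $\bv$ given $\bx$.

(c) It suffices to show that the graph is closed. Let $\xi_k\in\partial_CF(\mu_k)$ with $\xi_k\to\xi$ and $\mu_k\to\mu$, and let $(\bx,\bp,\bv)$ be a triple as in the definition. By gluing, there are $(\bx_k,\bp_k)\sim\xi_k$ converging to $(\bx,\bp)$ in probability. Let $\bv_k$ be the parallel transport of $\bv$ along the geodesic with initial velocity $\log_\bx\bx_k$. Then $(\bx_k,\bp_k,\bv_k)\to(\bx,\bp,\bv)$ in probability within a compact set, and (a) lets us pass to the limit in \eqref{super}.

(d) The first claim follows from (a). Since $\psi^{w,t}(x)=\exp_x(tw(x)+O(t^2))$, we have
\[
F(\Psi^{w,t}\mu)-F(\mu)\le t\ip\xi w+O(t^2)
\]
for both signs of $t$, uniformly in $\mu$ and $\xi\in\partial_CF(\mu)$. This proves the second claim. The same inequality at $\Psi^{w,t}\mu$, with time $-t$, bounds the left side below by $t\ip{\xi_t}w-O(t^2)$ for any $\xi_t\in\partial_CF(\Psi^{w,t}\mu)$. If $\partial_CF(\mu)=\{\xi\}$, then $\xi_t\to\xi$ by (c), and the third claim follows.
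\end{proof}

The basic example is the squared Wasserstein distance. Let $\Sigma(\mu,\nu)$ be the set of laws of $(\bx,-2\bu)$, where $\bu\in T_\bx M$ and
\[
\bx\sim\mu,\qquad\exp_\bx\bu\sim\nu,\qquad\E|\bu|^2=W_2^2(\mu,\nu).
\]
These conditions force $\bu$ to be minimal and $(\bx,\exp_\bx\bu)$ to be an optimal coupling.

\begin{lemma}\label{sigma}
The sets $\Sigma(\mu,\nu)$ are non-empty and the graph of $\Sigma$ is compact. With $C_1=\max(C_0,2\diam M)$, we have $\Sigma(\mu,\nu)\subset\partial_{C_1}[W_2^2(\cdot,\nu)](\mu)$. If a Kantorovich potential $\phi$ for $(\mu,\nu)$ and the cost $d^2$ is differentiable $\mu$ almost everywhere, then
\[
\Sigma(\mu,\nu)=\{(\id,\nabla\phi)_\#\mu\}\quad\text{and}\quad\nu=\exp(-\tfrac12\nabla\phi)_\#\mu.
\]
Such a potential exists whenever $\mu$ is regular.
\end{lemma}

\begin{proof}
An optimal coupling $(\bx,\by)$ gives an element of $\Sigma(\mu,\nu)$ through $\bu=\log_\bx\by$, and the defining conditions are closed. The inclusion follows by taking expectations in \eqref{upper}. By Theorem \ref{duality} and \eqref{upper}, almost surely
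\[
\phi(\exp_\bx v)-\phi(\bx)\le-2\ip\bu v+C_0|v|^2\quad\text{for all }v\in T_\bx M.
\]
Thus $-2\bu=\nabla\phi(\bx)$ whenever the gradient exists. For regular $\mu$, any $d^2$-concave potential is differentiable $\mu$ almost everywhere.
\end{proof}

In the other direction, small multiples of totally semiconcave functions are $W_2^2$-concave in a strong sense. The corresponding idea on $M$ is used in \cite{Gigli}.

\begin{lemma}\label{small}
Let $F$ be totally semiconcave with constant $C$, and let $0<\varepsilon C\le\min(r,\frac18)$. For $\xi\in\partial_CF(\mu)$, let $\nu_\xi$ be the law of $\exp_\bx(-\varepsilon\bp)$, where $(\bx,\bp)\sim\xi$. Then, for all $\mu'\in\PM$,
\[
W_2^2(\mu',\nu_\xi)-2\varepsilon F(\mu')\ge W_2^2(\mu,\nu_\xi)-2\varepsilon F(\mu)+\tfrac14W_2^2(\mu,\mu').
\]
Moreover, $\xi\mapsto\nu_\xi$ is injective on $\partial_CF(\mu)$.
\end{lemma}

\begin{proof}
Let $\by=\exp_\bx(-\varepsilon\bp)$. Given any optimal plan from $\mu'$ to $\nu_\xi$, choose $\bx'$ so that $(\bx',\by)$ has this law, and set $\bv=\log_\bx\bx'$. By \eqref{lower} and then \eqref{super},
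\begin{align*}
W_2^2(\mu',\nu_\xi)&\ge\E\big[\varepsilon^2|\bp|^2+2\varepsilon\ip\bp\bv+\tfrac12|\bv|^2\big]\\
&\ge W_2^2(\mu,\nu_\xi)+2\varepsilon(F(\mu')-F(\mu))+\tfrac14\E|\bv|^2.
\end{align*}
The inequality follows, as $\E|\bv|^2\ge W_2^2(\mu,\mu')$. For $\mu'=\mu$ we get $\bv=0$, so the law of $(\bx,\by)$ is the only optimal plan from $\mu$ to $\nu_\xi$. This plan determines $\xi$, because $\bp=-\varepsilon^{-1}\log_\bx\by$.
\end{proof}

\subsection{Hypersurfaces}
A c--c hypersurface of $\R^n$ is the zero set of $(x_n+g_2)-g_1$, a difference of convex functions which increases at a definite rate in one direction. This description makes sense in $\PM$.

\begin{definition}\label{hyper}
A \emph{c--c hypersurface of $\PM$} is a set $S=\{\mu\in O:G(\mu)=0\}$, where $O\subset\PM$ is open, $G=F_1-F_2$ is a difference of totally semiconcave functions, and there are a smooth vector field $w$ and $\delta>0$ such that
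\begin{equation}\label{transversal}
G(\Psi^{w,t}\mu)-G(\mu)\ge\delta t
\end{equation}
whenever $t\geq 0$ and $\Psi^{w,s}\mu\in O$ for all $s\in[0,t]$.
\end{definition}

A simple example, with $f$ smooth and $w=\nabla f$, is $\{\mu:\int f\,d\mu=0,\ \int|\nabla f|^2d\mu>\delta\}$.

\section{The Monge problem on the space \texorpdfstring{$\PM$}{P(M)}}
We can now characterize the transport regular measures for $X=Y=\PM$ and $c=W_2^2$. No reference measure is involved.

\begin{theorem}\label{main}
For $\RP_1\in\cP(\PM)$ and the cost $W_2^2$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\RP_1$ almost every $\mu$ is regular, and $\RP_1(S)=0$ for every c--c hypersurface $S$ of $\PM$.
\item[(ii)] For every $\RP_2\in\cP(\PM)$, problem \eqref{kant} between $\RP_1$ and $\RP_2$ has exactly one solution. It is induced by a map, which is the unique solution to \eqref{monge} up to null sets.
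\item[(iii)] For every $\RP_2\in\cP(\PM)$, some solution to \eqref{kant} between $\RP_1$ and $\RP_2$ is induced by a map.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii).

\smallskip
\noindent\emph{(i) implies (ii).}
Let $U$ be a $c$-concave Kantorovich potential for $(\RP_1,\RP_2)$ and let $V=U^c$. Every optimal plan is concentrated on $\partial^cU$, so it is enough to show that $\partial^cU(\mu)$ is a singleton for $\RP_1$ almost every $\mu$. Fix a countable base $\mathcal B$ for the topology of $\PM$.

Suppose that $\mu$ is regular and that $\nu_1\ne\nu_2$ belong to $\partial^cU(\mu)$. By Lemma \ref{sigma}, $\Sigma(\mu,\nu_i)$ has a single element $\xi_i=(\id,\nabla\phi_i)_\#\mu$, and $\nabla\phi_1\ne\nabla\phi_2$ in $L^2(\mu)$. Smooth vector fields are dense in $L^2(\mu)$, so there are a smooth $w$ and numbers $a,b$ with
\[
\ip{\xi_1}w>b>a>\ip{\xi_2}w.
\]
The graph of $\Sigma$ is compact. We can therefore choose $O,N_1,N_2\in\mathcal B$, containing $\mu,\nu_1,\nu_2$ respectively, such that for $\mu'\in O$ and $\xi\in\Sigma(\mu',\nu)$,
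\begin{equation}\label{slopes}
\ip\xi w>b\ \text{ if }\nu\in\overline{N_1},\qquad\ip\xi w<a\ \text{ if }\nu\in\overline{N_2}.
\end{equation}
Define functions on $\PM$ by
\[
F_i(\mu')=\min_{\nu\in\overline{N_i}}\big[W_2^2(\mu',\nu)-V(\nu)\big].
\]
If $\nu$ attains this minimum, then $\Sigma(\mu',\nu)\subset\partial_{C_1}F_i(\mu')$ by \eqref{touch}. Hence $F_1$ and $F_2$ are totally semiconcave. By Lemma \ref{basic}(d) and \eqref{slopes}, the function $F_1-F_2$ is Lipschitz along the flow lines of $w$, with derivative at least $b-a$ at almost every time spent in $O$. Thus
\[
S(O,N_1,N_2)=\{\mu'\in O:F_1(\mu')=F_2(\mu')\}
\]
is a c--c hypersurface. It contains $\mu$, since $F_1(\mu)=U(\mu)=F_2(\mu)$.

This set is determined by the triple $(O,N_1,N_2)$, and there are only countably many triples. The regular measures at which $\partial^cU$ is not a singleton are therefore covered by countably many c--c hypersurfaces, and (ii) follows from (i).

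\smallskip
\noindent\emph{(iii) implies (i).}
Apply Lemma \ref{split} with $X=\PM$, $U=2\varepsilon F$ and $\kappa=\frac14$. By Lemma \ref{small}, $\partial_CF(\mu)$ injects into the section $\Gamma(\mu)$. We obtain the following statement.
\begin{itemize}
\item[$(*)$] If $F$ is totally semiconcave with constant $C$, then $\partial_CF(\mu)$ is a singleton for $\RP_1$ almost every $\mu$.
\end{itemize}

Let $S$ be as in Definition \ref{hyper}, and let $C$ be a common constant for $F_1$ and $F_2$. By \eqref{touch}, $F=\min(F_1,F_2)$ is totally semiconcave, and for $\mu\in S$ the set $\partial_CF(\mu)$ contains both $\partial_CF_1(\mu)$ and $\partial_CF_2(\mu)$. If it were a singleton, Lemma \ref{basic}(d) would show that $t\mapsto G(\Psi^{w,t}\mu)$ has derivative zero at $0$, contrary to \eqref{transversal}. So $(*)$ gives $\RP_1(S)=0$.

It remains to show that almost every $\mu$ is regular. Choose a finite atlas in which each chart is the restriction of a smooth map $\chi:M\to\R^n$ to an open set $\Omega$. For each of these maps, define
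\[
F_\chi(\mu)=\min\{-\E\ip{\chi(\bx)}\by:\bx\sim\mu,\ \by\sim\lambda\}.
\]
Let $\gamma$ be a quadratic optimal plan from $\chi_\#\mu$ to $\lambda$. The minimum is attained when the conditional law of $\by$ given $\bx$ is $\gamma_{\chi(\bx)}$. For this pair, put $\bp=-(d\chi_\bx)^*\by$ and let $\xi$ be the law of $(\bx,\bp)$. Any triple $(\bx,\bp,\bv)$ with $(\bx,\bp)\sim\xi$ can be glued to such a $\by$. Since $|\by|\le1$, Taylor's formula then gives
\[
F_\chi(\Law(\exp_\bx\bv))\le-\E\ip{\chi(\exp_\bx\bv)}\by\le F_\chi(\mu)+\E\big[\ip\bp\bv+C|\bv|^2\big],
\]
where $C$ bounds the first and second derivatives of $\chi$. Thus $F_\chi$ is totally semiconcave and $\xi\in\partial_CF_\chi(\mu)$.

If $\mu$ is not regular, then $\mu(\Omega\cap\chi^{-1}(S'))>0$ for one of the charts and some c--c hypersurface $S'\subset\R^n$. For $\mu$ almost every $x$ in this set, $\gamma_{\chi(x)}$ is not a Dirac mass, by Proposition \ref{universal}, and $(d\chi_x)^*$ is injective. Hence $\bp$ is not a function of $\bx$, and Lemma \ref{basic}(b) provides a second element of $\partial_CF_\chi(\mu)$. Applying $(*)$ to the finitely many functions $F_\chi$ completes the proof.
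\end{proof}

We next compare this result with that of \cite{EP}. The \emph{Rademacher property} of $\RP_0\in\cP(\PM)$, as defined there, requires in particular that $(U\circ\Psi^{w,t}-U)/t$ converge in $L^2(\RP_0)$ as $t\to0$, for every Lipschitz $U$ and smooth $w$. We use only this convergence. We call $\RP_0$ \emph{quasi-invariant} if all the measures $\Psi^{w,t}_\#\RP_0$ have the same null sets as $\RP_0$.

\begin{corollary}\label{rademacher}
Let $\RP_1\ll\RP_0$, where $\RP_0$ either has the Rademacher property or is quasi-invariant. Then $\RP_1$ is transport regular if and only if $\RP_1$ almost every $\mu$ is regular.
\end{corollary}

\begin{proof}
It suffices to show that $\RP_0(S)=0$ for $S$ as in Definition \ref{hyper}. For $\mu\in S$, \eqref{transversal} gives $|G(\Psi^{w,t}\mu)|\ge\delta|t|$ when $|t|$ is small.

In the first case, the difference quotients of the Lipschitz function $|G|$ converge almost everywhere, to the same limit, along some positive and some negative sequence of times. On $S$, this limit would be both at least $\delta$ and at most $-\delta$.

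In the second case, note that $\{t:\Psi^{w,t}\mu\in S\}$ is discrete, hence countable, for each $\mu$. By Fubini's theorem, $\Psi^{w,t}_\#\RP_0(S)=0$ for some $t$, and so $\RP_0(S)=0$.
\end{proof}

\begin{remark}
The ``if'' part of the first case is \cite[Theorem 13 and Remark 14]{EP}. The second case needs neither the integration by parts formula nor the density bounds which \cite{DS} uses to obtain the Rademacher property. For the Dirichlet--Ferguson measure \cite{DS2}, which is concentrated on atomic measures and so is not covered by \cite{EP}, Theorem \ref{main} shows that the conclusion itself fails.
\end{remark}

\begin{corollary}
The class of transport regular measures on $\PM$ does not depend on the Riemannian metric of $M$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, it is enough to check this for total semiconcavity. Let $\exp'$ be the exponential map of a second metric, and put $v=\log_x(\exp'_xv')$. There is a constant $K$ with $|v|\le K|v'|$ and $|v-v'|\le K|v'|^2$ for all $(x,v')$. Viewing $\bp$ as a covector, we see that \eqref{super} implies the same inequality for the second metric, with a larger constant.
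\end{proof}

\section{Extension to random measures on Euclidean space}
Let $\cH=L^2([0,1];\R^n)$, and let $\iota:\cH\to\cP_2(\R^n)$ send a random variable to its law. A \emph{d.c.\ hypersurface} of $\cH$ is a set $\{z+(g_1(z)-g_2(z))e:z\in E\}$, where $\cH=E\oplus\R e$, the subspace $E$ is closed, $e\neq0$, and $g_1,g_2$ are Lipschitz convex functions on $E$. Following \cite{PS}, a measure $\RP_1\in\cP_2(\cP_2(\R^n))$ is \emph{super-regular} if:
\begin{itemize}
\item[(R1)] $\RP_1$ almost every $\mu$ is regular;
\item[(R2)] $\RP_1(B)=0$ for every Borel set $B$ such that $\iota^{-1}(B)$ is covered by countably many d.c.\ hypersurfaces.
\end{itemize}
Pinzi and Savar\'e prove that a super-regular $\RP_1$ has a unique $W_2^2$-optimal plan to each $\RP_2\in\cP_2(\cP_2(\R^n))$, and that this plan is induced by a map. The converse also holds.

\begin{theorem}\label{euclid}
Let $\RP_1\in\cP_2(\cP_2(\R^n))$. If, for every $\RP_2\in\cP_2(\cP_2(\R^n))$, some $W_2^2$-optimal plan from $\RP_1$ to $\RP_2$ is induced by a map, then $\RP_1$ is super-regular.
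\end{theorem}

The first step of the proof rests on the link between optimal plans and convex functions on $\cH$ developed in \cite{PS,BPS}. Our contribution is in the other two.

\begin{proof}
We use the following fact \cite[Lemma 5.23]{CD}: as $\tau$ ranges over the invertible measure preserving transformations of $[0,1]$, the variables $\bx\circ\tau$ are dense in $\iota^{-1}(\iota\bx)$. Consequently, for every $\by\in\cH$,
\begin{equation}\label{fibre}
W_2(\mu,\iota\by)=\inf\{\|\bx-\by\|:\bx\in\iota^{-1}(\mu)\}.
\end{equation}

\smallskip
\noindent\emph{Step 1.} Let $F:\cP_2(\R^n)\to\R$ be such that $\hat F=F\circ\iota$ is convex and Lipschitz; then $F$ is Lipschitz too. We claim that, for $\RP_1$ almost every $\mu$, the function $\hat F$ has exactly one subgradient at every point of $\iota^{-1}(\mu)$.

Let $\iota\bx=\mu$, $\by\in\partial\hat F(\bx)$ and $\nu=\iota(\bx+\by)$. For all $\bx'\in\cH$,
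\[
\|\bx'-\bx-\by\|^2+2\hat F(\bx')\ge\|\by\|^2+2\hat F(\bx)+\|\bx'-\bx\|^2.
\]
By \eqref{fibre}, it follows that
\[
W_2^2(\mu',\nu)+2F(\mu')\ge\|\by\|^2+2F(\mu)+W_2^2(\mu,\mu')\quad\text{for all }\mu'.
\]
Taking $\mu'=\mu$ shows that $W_2(\mu,\nu)=\|\by\|$. So $\nu\in\Gamma(\mu)$ in Lemma \ref{split}, with $U=-2F$ and $\kappa=1$. The convex set $\partial\hat F(\bx)$ is non-empty. If it has two elements, it has two of different norms, and these give distinct elements of $\Gamma(\mu)$. Lemma \ref{split} proves the claim.

\smallskip
\noindent\emph{Step 2: proof of (R1).} Let $F(\mu)=\max\{\E\ip\bx\by:\bx\sim\mu,\ \by\sim\lambda\}$. By \eqref{fibre}, $\hat F(\bx)=\sup_{\by\in\iota^{-1}(\lambda)}\ip\bx\by_\cH$, which is convex and Lipschitz. If $(\bx,\by)\in\cH^2$ is an optimal coupling of $\mu$ and $\lambda$, then $\by\in\partial\hat F(\bx)$.

The variable $\bar\by=\E[\by\,|\,\bx]$ is also a subgradient. Indeed, given $\bx'\in\cH$, choose $\by'$ on a larger probability space, conditionally independent of $\bx'$ given $\bx$, so that $(\bx,\by')$ has the law of $(\bx,\by)$. Then $\ip{\bx'}{\bar\by}_\cH=\E\ip{\bx'}{\by'}\le\hat F(\bx')$, with equality for $\bx'=\bx$. If $\mu$ is not regular, then $\by\ne\bar\by$ by Proposition \ref{universal}. Step 1 now gives (R1).

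\smallskip
\noindent\emph{Step 3: proof of (R2).} Let $\iota^{-1}(B)\subset\bigcup_kS_k$, with each $S_k$ a d.c.\ hypersurface. Using the data $E,e,g_1,g_2$ of $S_k$, define a Lipschitz convex function by $f_k(z+te)=\max(t+g_2(z),g_1(z))$. It satisfies
\begin{equation}\label{kink}
f_k(\bx+se)+f_k(\bx-se)=2f_k(\bx)+s\qquad(\bx\in S_k,\ s>0).
\end{equation}
Fix a countable dense set $D\subset\cH$. For $q\in D$, put
\[
f_{k,q}=f_k+\ip\cdot q_\cH,\qquad F_{k,q}(\mu)=\sup_{\iota^{-1}(\mu)}f_{k,q}.
\]
Then $\hat F_{k,q}(\bx)=\sup_\tau f_{k,q}(\bx\circ\tau)$ is finite, convex and Lipschitz. By Step 1, it suffices to show that, for each $\mu\in B$, one of these countably many functions has two subgradients at some point of $\iota^{-1}(\mu)$.

The sets $\iota^{-1}(\mu)$ and $S_k$ are closed. By Baire's theorem, there are $k$, $\bx_0\in\iota^{-1}(\mu)$ and $\rho>0$ such that every point of $\iota^{-1}(\mu)$ within distance $\rho$ of $\bx_0$ lies in $S_k$. Given $R>0$, choose $q\in D$ with $\|q-R\bx_0\|\le1$. All $\bx\in\iota^{-1}(\mu)$ have the same norm, so $\ip{\bx-\bx_0}{\bx_0}_\cH=-\frac12\|\bx-\bx_0\|^2$ and
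\[
f_{k,q}(\bx)-f_{k,q}(\bx_0)\le(1+\operatorname{Lip}f_k)\|\bx-\bx_0\|-\tfrac R2\|\bx-\bx_0\|^2.
\]
For large $R$, the right side is at most $-1$ whenever $\|\bx-\bx_0\|\ge\rho$. The supremum defining $F_{k,q}(\mu)$ is then approached along a sequence $\bx_j\in S_k\cap\iota^{-1}(\mu)$. By \eqref{kink},
\[
\hat F_{k,q}(\bx_j+se)+\hat F_{k,q}(\bx_j-se)\ge2f_{k,q}(\bx_j)+s.
\]
The laws of the pairs $(\bx_j,e)$ have fixed marginals, so a subsequence converges in $W_2$ to the law of some $(\bx,e')\in\cH^2$ with $\iota\bx=\mu$. In the limit,
\[
\hat F_{k,q}(\bx+se')+\hat F_{k,q}(\bx-se')\ge2\hat F_{k,q}(\bx)+s\quad\text{for all }s>0.
\]
Thus $\hat F_{k,q}$ is not G\^ateaux differentiable at $\bx$. Being convex and continuous, it has more than one subgradient there.
\end{proof}

\section{Examples, and extension to more general spaces and costs}
We finally construct transport regular laws. As in \cite[Chapter 6]{AGS} and \cite{PS,BPS,Pinzi}, we use differentiability almost everywhere with respect to a Gaussian measure. Here, however, the Gaussian variable is the logarithm of a density, so the base space needs no linear or smooth structure.

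Let $X,Y$ be compact metric spaces and let $m\in\cP(X)$. Choose $f_k\in C(X)$ with dense linear span and $\sum_k\|f_k\|_\infty<\infty$, and let $z_k$ be independent standard Gaussian variables. Let $\Lambda$ be the law of the random measure
\[
\mu_f=\frac{e^f\,m}{\int e^f\,dm},\qquad f=\sum_kz_kf_k.
\]

\begin{theorem}\label{lift}
Let $c:X\times Y\to\R$ be continuous. If $m$ has full support and is transport regular for $c$, then $\Lambda$ has full support in $\cP(X)$ and is transport regular for the cost $\cT_c$ on $\cP(X)\times\cP(Y)$.
\end{theorem}

\begin{proof}
The law of $f$ has full support in $C(X)$, and measures with positive continuous $m$-density are dense in $\cP(X)$. Hence $\Lambda$ has full support.

Each $\mu_f$ is transport regular. To see this, let $\gamma$ be an optimal plan from $\mu_f$, with $c$-concave potential $\phi$, and let $R$ be a measurable selection of $\partial^c\phi$. Choose $\theta>0$ with $\theta\mu_f\le m$. The plan $\theta\gamma+(\id,R)_\#(m-\theta\mu_f)$ is concentrated on $\partial^c\phi$ and has first marginal $m$. It is therefore induced by a map, and so is $\gamma$.

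Fix $x_0\in X$, and let $\mathcal K\subset C(X)$ be the compact convex set of functions with
\[
\phi(x_0)=0,\qquad|\phi(x)-\phi(x')|\le\max_y|c(x,y)-c(x',y)|.
\]
It contains every $c$-concave function vanishing at $x_0$. Let $\Phi(\mu,\nu)$ be the set of Kantorovich potentials for $(\mu,\nu)$ which lie in $\mathcal K$. The dual functional is jointly continuous and concave in $\phi$. Hence $\cT_c$ is continuous, and $\Phi$ has non-empty convex values and compact graph.

Let $U$ be a $\cT_c$-concave function on $\cP(X)$ and write $\Gamma=\partial^{\cT_c}U$. We must show that $\Gamma(\mu_f)$ is almost surely a singleton. For $\nu\in\Gamma(\mu)$ and $\phi'\in\Phi(\mu',\nu)$,
\begin{equation}\label{vertical}
U(\mu')-U(\mu)\le\cT_c(\mu',\nu)-\cT_c(\mu,\nu)\le\int\phi'\,d(\mu'-\mu).
\end{equation}
In particular, $U$ is Lipschitz in total variation, and $f\mapsto U(\mu_f)$ is Lipschitz on $C(X)$. Let $E_N=\operatorname{span}(f_1,\dots,f_N)$. By the theorems of Rademacher and Fubini, almost surely the function $e\mapsto U(\mu_{f+e})$ on $E_N$ is differentiable at $0$ for every $N$. Fix such an $f$, write $\mu=\mu_f$, and let $L$ be the resulting linear functional on $\bigcup_NE_N$.

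Let $\nu\in\Gamma(\mu)$ and $e\in E_N$. Take $\mu'=\mu_{f+te}$ in \eqref{vertical}, divide by $t$ and let $t\downarrow0$. Since $(\mu_{f+te}-\mu)/t\to(e-\int e\,d\mu)\mu$ in total variation and the graph of $\Phi$ is compact, we get
\[
L(e)\le\max_{\phi\in\Phi(\mu,\nu)}\operatorname{Cov}_\mu(\phi,e).
\]
By separation in the dual of $E_N$, some $\phi\in\Phi(\mu,\nu)$ satisfies $\operatorname{Cov}_\mu(\phi,\cdot)=L$ on $E_N$. By compactness, one $\phi$ does so for all $N$. As $\bigcup_NE_N$ is dense, $\mu$ has full support and $\phi(x_0)=0$, this function $\phi$ is determined by $L$. It therefore does not depend on $\nu$.

If $\nu_1,\nu_2\in\Gamma(\mu)$, optimal plans $\gamma_i\in\Pi(\mu,\nu_i)$ are thus concentrated on the same set $\partial^c\phi$. Their average is optimal, and so is induced by a map. This forces $\gamma_1=\gamma_2$, and hence $\nu_1=\nu_2$.
\end{proof}

The conclusion has the same form as the hypothesis, so the theorem can be iterated. Let $\cP^0(M)=M$ and $\cP^{N+1}(M)=\cP(\cP^N(M))$, with the distance $W_p$ at each level. From now on $m$ is the normalized volume of $M$, which is transport regular for $d^p$ when $1<p<\infty$ \cite{McCann}.

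\begin{corollary}
For every $1<p<\infty$ and $N\ge1$, there is a probability measure with full support on $\cP^N(M)$ which is transport regular for $W_p^p$. For $N=1$, it can be chosen to be concentrated on measures with smooth positive densities.
\end{corollary}

\begin{proof}
Apply Theorem \ref{lift} $N$ times. For the last claim, take $f_k$ smooth with $\sum_k\|f_k\|_{C^k}<\infty$.
\end{proof}

We end by showing that condition (i) of Theorem \ref{main} is strictly weaker than the hypothesis of \cite{EP}, even for smooth densities.

\begin{proposition}
For every $M$, there is a $\RP_1\in\cP(\PM)$ which is concentrated on measures with smooth positive densities, is transport regular for $W_2^2$, and is singular with respect to every $\RP_0$ having the Rademacher property.
\end{proposition}

\begin{proof}
Let $(f_k)$ be an orthogonal basis of the mean zero functions in $L^2(m)$, consisting of smooth functions scaled so that $\sum_k\|f_k\|_{C^k}\le\frac12$. Let $z_k$ be independent variables with a non-atomic law on the middle thirds Cantor set $K$. Let $\RP_1$ be the law of $\mu_z=(1+\sum_kz_kf_k)m$. It is concentrated on the compact set $A=\{\mu_z:z\in K^{\mathbb N}\}$.

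We keep the notation $U,\Gamma,\Phi$ from the proof of Theorem \ref{lift}, with $c=d^2$. Elements of $\Phi(\mu_z,\nu)$ are Lipschitz and, by Lemma \ref{sigma}, have the same gradient $m$ almost everywhere. So this set consists of a single function $\phi_\nu$, which determines $\nu$. For $\nu\in\Gamma(\mu_z)$, \eqref{vertical} gives
\[
U(\mu_z+tf_km)\le U(\mu_z)+t\int\phi_\nu f_k\,dm+o(|t|).
\]
If $\Gamma(\mu_z)$ has two elements, the corresponding integrals differ for some $k$. For a rational $q$ strictly between them, $z_k$ is a strict local maximum of $z_k\mapsto U(\mu_z)-qz_k$, the other coordinates being fixed. A function of one real variable has only countably many strict local maxima, so this event has probability zero by Fubini's theorem. Thus $\RP_1$ is transport regular.

Now let $\RP_0$ have the Rademacher property. Put $Z(\mu)=\int f_1\,d\mu/\int f_1^2\,dm$, so that $Z(\mu_z)=z_1$, and let $w=\nabla f_1$. The Lipschitz function $J=\operatorname{dist}(Z(\cdot),K)$ is non-negative and vanishes on $A$. On $A$, its difference quotients $Q_t=(J\circ\Psi^{w,t})/t$ satisfy $tQ_t\ge0$, so they tend to $0$ in $L^2(A,\RP_0)$.

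On the other hand, for $\mu\in A$ the smooth function $t\mapsto Z(\Psi^{w,t}\mu)$ has positive derivative at $0$. Every interval of radius $\ell\le1$ centred in $K$ contains a gap of $K$ of length at least $\ell/9$. It follows that
\[
\liminf_{\tau\downarrow0}\frac1\tau\int_{-\tau}^\tau|Q_t(\mu)|\,dt\ge\liminf_{\tau\downarrow0}\frac1{\tau^2}\int_{-\tau}^\tau J(\Psi^{w,t}\mu)\,dt>0
\]
for every $\mu\in A$. By Fatou's lemma, $\RP_0(A)=0$.
\end{proof}

\end{document}
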